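\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{hyperref}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\xe}{\xi_{\text{eff}}}
\begin{document}

\title{\boldmath VISH$\nu$ inflation at arbitrary non-minimal coupling:\\
closed-form predictions for any number of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inflation in the VISH$\nu$ axion model has so far been analysed along neutral, effectively single-field valleys, in limits where kinetic mixing is negligible. We remove these restrictions. For any number of scalars, any positive quartic potential and any non-negative non-minimal couplings, one explicit function eliminates the radial kinetic mixing and counts the e-folds on every slow-roll trajectory. When the adiabatic limit is reached, the CMB observables are then algebraic in the field values at horizon exit, with isocurvature transfer included. This gives $r\gtrsim2.9\times10^{-3}$ for up to 60 e-folds, and a local $f_{\text{NL}}$ of order $10^{-2}$. For a positive-definite matrix of quartic couplings, we locate the valley at finite field values and prove that it is unique and globally attracting. In VISH$\nu$ it can break electromagnetism. A previously conjectured description by one effective coupling holds for $A_s$, $r$ and $f_{\text{NL}}$, but fails for $n_s$. Two-field trajectories which have reached the valley obey $n_s\lesssim0.968$. Those which have not include a solvable family with $n_s=0.969$--$0.978$ and $r\simeq5\times10^{-3}$. VISH$\nu$ can therefore fit the ACT spectral index without new fields or operators, provided inflation lasts only about 75--90 e-folds.
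\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses, dark matter, the baryon asymmetry, the strong $CP$ problem and inflation can all be addressed by adding a Peccei-Quinn (PQ) scalar and right-handed neutrinos to the Standard Model, along with either a heavy quark~\cite{SMASH} or a second Higgs doublet. The second option, the $\nu$DFSZ model~\cite{nuDFSZ}, keeps the electroweak scale radiatively stable because the PQ sector is almost decoupled. Sopov and Volkas~\cite{SV} constructed a variant with unit domain wall number, VISH$\nu$, and showed that non-minimal gravitational couplings $\xi_i$ of its scalars support inflation of the Higgs type~\cite{BS}.

Their analysis classifies the large-field valleys of three neutral scalars. It obtains single-field predictions when the $\xi_i$ are large, are equal, or are dominated by that of the singlet. For other couplings, kinetic mixing was an obstacle, and they conjectured that one effective non-minimal coupling would still describe the outcome. Later work has treated a related model with a dominant singlet coupling~\cite{2hdSMASH}, and the reheating of VISH$\nu$ for $\xi_i\lesssim1$~\cite{STV}. Both studies retain neutral single-field valleys.

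More generally, multi-field models of this kind are understood near their single-field attractors~\cite{KS} and in separable cases~\cite{WMS}. Elsewhere one has relied on expansions or numerical integration~\cite{KMS,WW,GS,MKW,PP}. The question has become pressing because ACT, combined with Planck and DESI, finds $n_s=0.9743\pm0.0034$~\cite{ACT}. Single-field PQ inflation lies more than $2\sigma$ below such values~\cite{McDonald}. Proposed remedies for it and for Higgs inflation include new operators~\cite{McDonald,Modak}, radiative corrections~\cite{Gialamas} and non-standard reheating~\cite{LYG}.

The objective of this paper is to obtain the predictions without a single-field reduction. Our main tool is the e-fold function~(\ref{W}). Its single-field form is standard, and its minimally coupled limit is familiar for uncoupled monomial potentials~\cite{KL}. Its quadratic part is the kernel of the scale current in theories without a bare Planck mass~\cite{GB,FHR}. To our knowledge, it has not been observed that it counts the e-folds for an arbitrary non-separable quartic potential with unequal $\xi_i$.

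We recall the model in Sec.~\ref{sec:model}, and derive the valleys and the predictions in Sec.~\ref{sec:inf}. Naturalness and dark matter are discussed in Sec.~\ref{sec:nat}, and Sec.~\ref{sec:con} is a summary. The longer proofs are in the appendices. Like Ref.~\cite{SV}, we work at tree level and at leading order in slow roll, and we call a result exact if it needs no further approximation.

\section{The model}
\label{sec:model}

The scalars of VISH$\nu$ are two doublets $\Phi_{1,2}$ and a complex singlet $S$. Dimensionful couplings are negligible during inflation, which leaves~\cite{SV}
\begin{equation}\label{V}
\begin{split}
V={}&\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4+\frac{\lambda_S}{2}|S|^4
+\lambda_3|\Phi_1|^2|\Phi_2|^2\\
&+\lambda_4|\Phi_1^\dagger\Phi_2|^2+\sum_{i=1,2}\lambda_{iS}|\Phi_i|^2|S|^2 .
\end{split}
\end{equation}
Protection of the electroweak scale requires $|\lambda_{iS}|\lesssim10^{-16}$, and we drop these portal couplings whenever we specialise to VISH$\nu$. We define
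\begin{equation}\label{lbar}
\bar\lambda=\lambda_3+\min(0,\lambda_4),\qquad L=\lambda_1\lambda_2-\bar\lambda^2 .
\end{equation}
Boundedness from below gives $\bar\lambda>-\sqrt{\lambda_1\lambda_2}$. Together with the vacuum condition $(\lambda_3+\lambda_4)^2<\lambda_1\lambda_2$ imposed in Ref.~\cite{SV}, this implies $L>0$.

In units where $M_P=1$, gravity enters the Jordan frame Lagrangian as $fR/2$, with
\begin{equation}
f=1+2\xi_1|\Phi_1|^2+2\xi_2|\Phi_2|^2+2\xi_S|S|^2 .
\end{equation}

\section{Inflation}
\label{sec:inf}

\subsection{An e-fold function in the Einstein frame}
\label{sec:clock}

Consider any number of real scalars $\varphi^I$ with canonical Jordan frame kinetic terms. Let $V$ be any positive homogeneous quartic, and let
\begin{equation}
f=1+u,\qquad u=\sum_I\xi_I(\varphi^I)^2,\qquad \xi_I\geq0 .
\end{equation}
This covers all ten real scalars of VISH$\nu$, as well as the potentials of Refs.~\cite{SMASH,2hdSMASH}. The Einstein frame potential and field-space metric are
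\begin{equation}
U=\frac{V}{f^2},\qquad
\mathcal G_{IJ}=\frac{\delta_{IJ}}{f}+\frac{3}{2}\frac{\partial_If\,\partial_Jf}{f^2}.
\end{equation}
Gradients $\nabla$, and norms and products of tangent vectors, refer to $\mathcal G$, while $\varphi^2\equiv\sum_I(\varphi^I)^2$. A prime denotes $\rd/\rd N$, where $N$ counts Einstein frame e-folds forwards in time. The slow-roll equation and its first parameter are
\begin{equation}\label{SR}
\varphi'=-\nabla\ln U,\qquad \epsilon=\tfrac12|\nabla\ln U|^2 .
\end{equation}

We now introduce
\begin{equation}\label{W}
W=\frac{\varphi^2}{8}+\frac34\,(u-\ln f).
\end{equation}
Since $\varphi^J\partial_Jf=2u$, we have
\begin{equation}\label{gradW}
\mathcal G_{IJ}\frac{f\varphi^J}{4}=\frac{\varphi^I}{4}+\frac{3u}{4f}\partial_If=\partial_IW,
\end{equation}
that is, $\nabla W=f\varphi/4$. Homogeneity of $V$ gives $\varphi^I\partial_I\ln U=4-4u/f=4/f$. Therefore
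\begin{equation}\label{clock}
\nabla W\cdot\nabla\ln U=1,\qquad\text{so that}\qquad W'=-1 .
\end{equation}
\emph{On every slow-roll trajectory, however it turns, the number of e-folds between two points is the difference of $W$.} Note that $W$ does not depend on the quartic couplings.

Eq.~(\ref{gradW}) also says that rays through the origin are orthogonal to the level sets of $W$. If $\theta^a$ are any coordinates labelling the rays, then
\begin{equation}
\mathcal G=\frac{\rd W^2}{P}+\gamma_{ab}(W,\theta)\,\rd\theta^a\rd\theta^b,\qquad P\equiv|\nabla W|^2 .
\end{equation}
The kinetic mixing between radial and angular fields thus vanishes for all $\xi_I$. Explicitly,
\begin{equation}\label{P}
16P=f\varphi^2+6u^2=8fW+6(f\ln f-u).
\end{equation}
We will also need the two quantities
\begin{equation}\label{s}
\frac1s\equiv\varphi^2+6u=8W+6\ln f,\qquad \xe\equiv\frac{u}{\varphi^2}.
\end{equation}

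\subsection{Inflation model with $n$ non-minimally coupled scalars}
\label{sec:valley}

To classify the valleys, we take $n$ moduli with squares $x_i\geq0$, and $V=x^T\Lambda x/8$ with $\Lambda$ positive definite. Writing out $\mathcal G_{IJ}\varphi^{J\prime}=-\partial_I\ln U$ gives
\begin{equation}\label{flow}
(\ln x_i)'=\rho\,\xi_i-8k_i,
\end{equation}
where
\begin{equation}
k_i=\frac{f(\Lambda x)_i}{x^T\Lambda x},\qquad \rho=8-\frac{6f'}{f}.
\end{equation}
Let $m_i=(1+6\xi_i)x_i$, so that $\sum_im_i=1/s$. We substitute (\ref{flow}) into $f'=\sum_i\xi_ix_i'$ and use $\sum_ik_ix_i=f$ to find
\begin{equation}\label{rho}
\rho=\frac{8\sum_im_ik_i}{1+\sum_im_i\xi_i},\qquad (1/s)'=-\rho .
\end{equation}
The direction of the trajectory is specified by the variables $sx_i$, which therefore obey
\begin{equation}\label{dir}
[\ln(sx_i)]'=\rho\,\tilde\xi_i-8k_i,\qquad \tilde\xi_i\equiv\xi_i+s .
\end{equation}

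We define the \emph{valley floor} as the set of points where the descent is radial and no vanishing component tends to grow relative to the others. That is, the right side of (\ref{dir}) is zero when $x_i>0$, and is non-positive when $x_i=0$. By (\ref{rho}), this holds precisely when $x$ is a positive multiple of a vector $\bar x(s)\geq0$ satisfying
\begin{equation}\label{KKT}
(\Lambda\bar x)_i\geq\xi_i+s,\quad\text{with equality if }\bar x_i>0 .
\end{equation}
These are the necessary and sufficient conditions for minimising the strictly convex function $\frac12x^T\Lambda x-\sum_i\tilde\xi_ix_i$ over $x\geq0$. They have exactly one solution. Hence \emph{there is a single valley, and its floor meets each ellipsoid of constant $s$ once}. Its direction is that of the asymptotic valley, with every $\xi_i$ replaced by $\xi_i+s$. The shift is about $2\times10^{-3}$ at horizon exit and about $0.1$ near the end of inflation.

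When all $\xi_i>0$, the valley is also a global attractor. Fix any initial direction with all $x_i>0$, and any neighbourhood of the direction of $\bar x(0)$. Then there are constants $N_1$ and $W_1$, independent of the initial value $W_0$, such that the trajectory lies in that neighbourhood whenever $W_1\leq W\leq W_0-N_1$. The proof is in Appendix~\ref{app:attr}.

\subsection{Inflation scenarios in VISH$\nu$}
\label{sec:scen}

We keep all components of the doublets, and write $x_i=2|\Phi_i|^2$, $x_S=\sigma^2=2|S|^2$ and $4|\Phi_1^\dagger\Phi_2|^2=x_1x_2\cos^2\alpha$. The potential (\ref{V}) then has $\Lambda_{12}=\lambda_3+\lambda_4\cos^2\alpha$. The angle $\alpha$ does not appear in $f$ and has no kinetic mixing with the $x_i$. Its stable value is thus $0$ for $\lambda_4<0$ and $\pi/2$ for $\lambda_4>0$, just as in the vacuum of a two-doublet model~\cite{DM}. If one doublet vanishes, the same choice selects its least stable component. In all cases $\Lambda_{12}=\bar\lambda$, and (\ref{KKT}) has the solutions in Table~\ref{tab:valleys}.

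\begin{table*}
\caption{\label{tab:valleys}The VISH$\nu$ valley floor at finite field values, for arbitrary $\xi_i\geq0$. Here $\tilde\kappa_{12}=\bar\lambda\tilde\xi_1-\lambda_1\tilde\xi_2$ and $\tilde\kappa_{21}=\bar\lambda\tilde\xi_2-\lambda_2\tilde\xi_1$, with $\bar\lambda$ and $L$ defined in (\ref{lbar}). In every row $\bar x_S=\tilde\xi_S/\lambda_S$.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scenario & Conditions & $(\bar x_1,\bar x_2)$ & $U(1)_{\text{em}}$\\ \hline
$\Phi_1S$ & $\tilde\kappa_{12}\geq0$ & $(\tilde\xi_1/\lambda_1,\,0)$ & unbroken\\
$\Phi_2S$ & $\tilde\kappa_{21}\geq0$ & $(0,\,\tilde\xi_2/\lambda_2)$ & unbroken\\
Neutral $\Phi_1\Phi_2S$ & $\tilde\kappa_{12},\tilde\kappa_{21}<0$ and $\lambda_4<0$ & $(-\tilde\kappa_{21},\,-\tilde\kappa_{12})/L$ & unbroken\\
Charged $\Phi_1\Phi_2S$ & $\tilde\kappa_{12},\tilde\kappa_{21}<0$ and $\lambda_4>0$ & $(-\tilde\kappa_{21},\,-\tilde\kappa_{12})/L$ & broken
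\end{tabular}
\end{ruledtabular}
\end{table*}

For $\lambda_4<0$ and $s\to0$, we recover the three generic scenarios of Ref.~\cite{SV}. For $\lambda_4>0$ the classification changes, because Refs.~\cite{SV,2hdSMASH,STV} set the charged components to zero. The neutral $\Phi_1\Phi_2S$ valley is then always a saddle, and so are some of the $\Phi_iS$ valleys. For example, the couplings $\lambda_1=\lambda_2=0.3$, $\lambda_3=\lambda_4=0.1$ and $\xi_1=2\xi_2$ pass the neutral test for $\Phi_1S$-Inflation, yet the true valley is the charged one.

A trajectory does not follow the floor exactly, since the floor bends as $s$ grows. We can describe the lag on any invariant plane spanned by $\sigma$ and a Higgs direction $h$, where
\begin{equation}\label{plane}
8V=\lambda_S\sigma^4+\lambda_hh^4,\qquad u=\xi_S\sigma^2+\xi_hh^2 .
\end{equation}
This covers $\Phi_iS$-Inflation for all couplings. It also covers $\Phi_1\Phi_2S$-Inflation when $\xi_1=\xi_2$, with $\lambda_h=L/(\lambda_1+\lambda_2-2\bar\lambda)$. We take $\xi_h\geq\xi_S$; in the opposite case the labels are exchanged.

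Let $q=k_h/k_S=\lambda_hh^2/(\lambda_S\sigma^2)$. Eqs.~(\ref{rho}) and (\ref{dir}) give
\begin{equation}\label{q}
(\ln q)'=\frac{8k_S\tilde\xi_S\,(q_c-q)}{s\,(1+\sum_im_i\xi_i)},\qquad
q_c=\frac{\xi_h+s}{\xi_S+s}.
\end{equation}
Here $\rho>0$, so $s$ increases and $q_c$ does not. A trajectory with $q<q_c$ moves towards the floor $q=q_c$ and can cross it at most once. Afterwards, it is confined to the wedge
\begin{equation}\label{wedge}
q_c\leq q\leq\xi_h/\xi_S
\end{equation}
between the floor and the asymptotic valley. Since $\xe$ is a non-decreasing function of $q$, we have $\xe'\leq0$ whenever $q\geq q_c$.

For $\xi_h>\xi_S>0$, a trajectory with a given initial $q>0$ has $q\geq q_c$ at horizon exit if $W_0$ is large enough. Otherwise $q$ would have increased throughout. The attractor property would then place it arbitrarily close to $\xi_h/\xi_S$, while $q_c$ is bounded away from this value at fixed $W$.

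\subsection{Inflation model at arbitrary non-minimal coupling}
\label{sec:obs}

\subsubsection{Analytical results}

We return to the general setting of Sec.~\ref{sec:clock}. Let $N_*$ be the number of e-folds from horizon exit ($*$) to a final slice of uniform density ($e$), regarded as a function of $\varphi_*$. The $\delta N$ formalism~\cite{SS,LR,WMS} gives
\begin{equation}\label{dN}
\begin{split}
A_s&=\frac{U|\nabla N_*|^2}{12\pi^2},\qquad r=\frac{8}{|\nabla N_*|^2},\\
\frac65f_{\text{NL}}&=\frac{\nabla N_*\cdot\nabla|\nabla N_*|^2}{2|\nabla N_*|^4},
\end{split}
\end{equation}
where $f_{\text{NL}}$ is the local part generated outside the horizon. By (\ref{clock}), $N_*=W_*-W_e$. In the adiabatic limit, where neighbouring trajectories have merged by the final slice, $W_e$ is independent of $\varphi_*$. Thus $\nabla N_*=\nabla W$.

The departure from this limit can be bounded. Let $v$ solve the linearisation of (\ref{SR}), and split it as $v=-\zeta\varphi'+v_\perp$, with $v_\perp\cdot\nabla U=0$. Then $\zeta$ is the curvature perturbation and $v_\perp$ is the isocurvature perturbation. Eq.~(\ref{clock}) implies that
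\begin{equation}
\nabla W\cdot v=\zeta+\nabla W\cdot v_\perp
\end{equation}
is conserved. It follows that $|\nabla N_*-\nabla W|=\delta\sqrt{P_*}$, where
\begin{equation}\label{delta}
\delta=\sup_{v_*}\frac{|\nabla W\cdot v_\perp|_e}{\sqrt{P_*}\,|v_*|}.
\end{equation}
We prove in Appendix~\ref{app:iso} that, in the wedge (\ref{wedge}) and for $W_e\geq3/4$,
\begin{equation}\label{deltabound}
\delta\leq\sqrt{\frac{2W_e}{W_*}}\;\frac{\sigma_e^2}{\sigma_*^2}\;e^{-8\xi_S(W_*-W_e)} .
\end{equation}
If slow roll lasts from $W_*=56$ to $W_e=5$, this is below one percent for all $\xi_S\geq0.01$. No heavy isocurvature mode is needed.

We now set $\nabla N_*=\nabla W$ in (\ref{dN}). Eq.~(\ref{P}) gives $\varphi^I\partial_IP=4P-\varphi^2/8$ and $16P'=-8f+f'/s$. Using $n_s-1=(\ln A_s)'$, we arrive at our main result:
\begin{equation}\label{main}
\begin{split}
A_s&=\frac{UP}{12\pi^2},\qquad r=\frac{8}{P}=\frac{128}{f\varphi^2+6u^2},\\
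f_{\text{NL}}&=\frac{5f}{12P}\left(1-\frac{\varphi^2}{32P}\right),\\
1-n_s&=2\epsilon+\frac{8f-f'/s}{16P}.
\end{split}
\end{equation}
Everything is evaluated at horizon exit, with $f'$ given by (\ref{SR}). These expressions include all the subsequent transfer from isocurvature to curvature perturbations.

We can now test the conjecture of Ref.~\cite{SV}. The values of $W$ and $\xe$ determine $f$ and $\varphi^2$. Hence \emph{$A_s$, $r$ and $f_{\text{NL}}$ are exactly those of a single field with coupling $\xe$}, at the same $W$ and $V$. The tilt behaves differently. Differentiating $8W=u/\xe+6(u-\ln f)$ gives
\begin{equation}
f'=\frac{fu}{16P}\left[\varphi^2(\ln\xe)'-8\right],
\end{equation}
and therefore
\begin{equation}\label{tilt}
n_s=n_s^{(1)}-\left(2\epsilon-\frac1P\right)+\frac{fu\varphi^2}{256\,sP^2}\,(\ln\xe)' .
\end{equation}
Here $n_s^{(1)}$ is the single-field value, for which $2\epsilon=1/P$ and $\xe'=0$. The term in brackets is non-negative, by (\ref{clock}) and the Cauchy-Schwarz inequality. So \emph{$n_s$ can exceed its single-field value only if $\xe$ is growing at horizon exit}.

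\subsubsection{Comparison with CMB data}

At fixed $W$ we have $1\leq f<f_\infty$, where $f_\infty>1$ solves $f_\infty-1-\ln f_\infty=4W/3$. The upper limit corresponds to $\xe\to\infty$. By (\ref{P}), $P$ increases with $f$ and satisfies $2P\geq fW$ and $16P\geq\varphi^2$. In the adiabatic limit, every model of Sec.~\ref{sec:clock} therefore obeys
\begin{equation}\label{bounds}
\frac{64}{3(f_\infty-1)^2}<r\leq\frac{16}{W_*},\qquad 0<f_{\text{NL}}\leq\frac{5}{6W_*}.
\end{equation}
The bounds on $r$ are sharp, being those of Higgs inflation and of minimally coupled quartic inflation. The large non-Gaussianities reported for falls from a ridge or for transient turns~\cite{KMS,PP} must involve a departure from slow roll or from the adiabatic limit.

Appendix~\ref{app:est} shows that $n_s^{(1)}$ also increases with $f$ at fixed $W$. By (\ref{tilt}), all trajectories of the plane (\ref{plane}) with $q\geq q_c$ then satisfy
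\begin{equation}\label{nsbound}
n_s\leq1-\frac{8(f_\infty+1)}{3(f_\infty-1)^2}.
\end{equation}

If inflation ends on a radial trajectory, then $\epsilon=1$ means $P=1/2$, so that $W_e\leq1$. For $N_*\leq60$ this gives $W_*\leq61$ and $f_\infty\leq86.8$, and hence
\begin{equation}
r\gtrsim2.9\times10^{-3},\qquad n_s\lesssim0.9682 .
\end{equation}
The first bound holds for any number of fields. The second shows that no choice of $\xi_h$ and $\xi_S$ reaches the ACT central value once the trajectory has arrived at the valley. We therefore turn to trajectories which arrive after horizon exit.

\subsection{Inflation model with a light singlet}
\label{sec:light}

\subsubsection{Analytical solution}

Take $\xi_S=0$ and $\xi_h\gg1$ in (\ref{plane}). For these couplings, Ref.~\cite{SV} assumed $\sigma\simeq0$ initially; we let $\sigma$ be large. Define
\begin{equation}
x=\sigma^2,\quad y=\xi_hh^2,\quad b=\xi_h^2/\lambda_h,\quad c=b\lambda_S .
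\end{equation}
In the limit $\xi_h\to\infty$ at fixed $b$, we have $\varphi^2=x$, $u=y$ and
\begin{equation}\label{limit}
\mathcal G=\frac{\rd x^2}{4xf}+\frac{3\,\rd y^2}{2f^2},\qquad U=\frac{cx^2+y^2}{8bf^2}.
\end{equation}
The omitted term in $\mathcal G_{yy}$ has relative size $f/(6\xi_hy)$, which is about $10^{-4}$ or less on the observable part of the trajectories below. The slow-roll equations are
\begin{equation}\label{xy}
x'=-\frac{8fcx^2}{cx^2+y^2},\qquad y'=-\frac{4f}{3}\,\frac{y-cx^2}{cx^2+y^2}.
\end{equation}
Their ratio is the linear equation $\rd y/\rd x=(y-cx^2)/(6cx^2)$, whose solution is
\begin{equation}\label{sol}
y(x)=\frac16\int_x^{x_0}\exp\left[\frac{1}{6ct}-\frac{1}{6cx}\right]\rd t .
\end{equation}
The trajectory meets the $\sigma$ axis at $x_0$, where $W_0=x_0/8$. From there, the Higgs field first grows as the singlet rolls down, and then both decrease together. The initial departure from the axis is fast, so $W_0$ is only an estimate of the total duration of inflation. It does not enter the predictions (\ref{main}).

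\subsubsection{Fit to CMB data}

Table~\ref{tab:fit} lists three points with $c=10^{-3}$. In Appendix~\ref{app:est} we prove that, on each trajectory, $\epsilon<1$ until $W<3$, by which time $\delta<2\times10^{-4}$. Thus $54<N_*<57.1$, and (\ref{main}) applies.

\begin{table}
\caption{\label{tab:fit}Predictions of (\ref{main}) and (\ref{xy}) for $c=10^{-3}$. Each row has $W_*=57.05$ and $f_{\text{NL}}=0.014$. The running is $\alpha_s=n_s'$, the value of $b$ is fixed by $A_s=2.1\times10^{-9}$, and $W_0$ follows from (\ref{sol}).}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$x_*$ & $y_*$ & $n_s$ & $10^3r$ & $10^3\alpha_s$ & $10^{-8}b$ & $W_0$\\ \hline
160 & 53.4 & 0.9694 & 4.96 & $-0.9$ & 7.9 & 91\\
180 & 50.0 & 0.9729 & 5.29 & $-1.2$ & 7.4 & 82\\
200 & 46.6 & 0.9778 & 5.68 & $-1.8$ & 6.9 & 75
\end{tabular}
\end{ruledtabular}
\end{table}

The observables follow by substitution. In the middle row, $f=51$, $1/s=480$ and $16P=24180$. Eq.~(\ref{xy}) gives $x'=-5.220$, $f'=-0.4726$ and $2\epsilon=8.71\times10^{-4}$. Hence
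\begin{equation}
1-n_s=8.71\times10^{-4}+\frac{408+226.8}{24180}=0.0271 .
\end{equation}
A single field with the same $W_*$ and $\xe=0.28$ has the same $r$, but $n_s^{(1)}=0.9657$. The difference is twice the experimental error, so one effective coupling does not describe the tilt.

This point lies within $0.5\sigma$ of the ACT value of $n_s$, and within $1.5\sigma$ of the corresponding $\alpha_s=0.0062\pm0.0052$~\cite{ACT}. It is well below the limit $r<0.036$~\cite{BK}. Its tensor ratio exceeds that of Higgs inflation at the same $W_*$, namely $3.29\times10^{-3}$, by $60\%$. The fit does depend on the initial condition: the table spans intercepts $\sqrt{x_0}$ between $24.6$ and $27.0$ in Planck units.

\section{Naturalness and dark matter}
\label{sec:nat}

None of the VISH$\nu$ trajectories above needs a portal coupling, so the protection of the electroweak scale from non-gravitational corrections is unchanged. Table~\ref{tab:fit} has $\lambda_S=c/b\simeq1.4\times10^{-12}$, inside the radiatively stable range $\lambda_S\gtrsim10^{-13}$ found in Ref.~\cite{SV}. The right-handed neutrino Yukawas contribute $-\sum_i(y_N^i)^4/8\pi^2$ to $\rd\lambda_S/\rd\ln\mu$. This is less than $10^{-3}\lambda_S$ in magnitude for $y_N^i\leq3\times10^{-4}$, which is compatible with the leptogenesis scenario used there. A small $\xi_S$ is likewise stable, since its one-loop running is sourced only by $\lambda_S$, $y_N^2$ and $\lambda_{iS}(\xi_i+1/6)$.

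The light-singlet fit needs $\xi_h\simeq9\times10^3$ for $\lambda_h=0.1$. It therefore shares the unitarity concerns of Higgs inflation~\cite{BLT}. The same system (\ref{limit}) arises with small $\xi_i$ if the Jordan frame Lagrangian contains $bR^2/2$, a known way to raise the cutoff~\cite{Ema}, at the cost of one new operator.

The axion mass window of Ref.~\cite{SV} assumes that PQ symmetry is restored after inflation, and is unaffected under that assumption. We have not analysed reheating for the charged valley or for the light-singlet trajectories.

\section{Summary and Conclusion}
\label{sec:con}

The function (\ref{W}) counts the slow-roll e-folds of every non-minimally coupled quartic model with $\xi_I\geq0$, and removes its radial kinetic mixing. In the adiabatic limit it yields the closed forms (\ref{main}) and the bounds (\ref{bounds}), for any number of fields. For a positive-definite quartic matrix, there is one globally attracting valley. Its floor is found by the shift $\xi_i\to\xi_i+s$, and in VISH$\nu$ it can break electromagnetism when $\lambda_4>0$.

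We have shown that isocurvature modes decay, with explicit bounds, in the two-field wedge and on the light-singlet trajectories. For other trajectories, including three-field ones with $\xi_1\neq\xi_2$, the adiabatic limit remains a hypothesis, and the correction to the scalar amplitude is controlled by (\ref{delta}).

On the two-field planes of VISH$\nu$, the spectral index tests whether the trajectory had reached the valley by horizon exit. If it had, then $n_s\lesssim0.968$. If it had not, the unmodified model can give $n_s\simeq0.973$, with $r\simeq5\times10^{-3}$ and $\alpha_s\simeq-10^{-3}$.

\appendix

\section{Global attraction to the valley}
\label{app:attr}

We adapt the relative-entropy Lyapunov function of Lotka-Volterra systems~\cite{HS}. Let $p=x/u$, which lies in the compact simplex $\sum_i\xi_ip_i=1$. Let $\bar p\propto\bar x(0)$ have the same normalisation. At each time, let $X=\bar u\bar p$ be the point on the asymptotic valley with the same $W$ as $x$, and put $\bar f=1+\bar u$. Define
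\begin{equation}
E=\sum_{i:\,\bar p_i>0}\bar p_i\left[\ln\frac{X_i}{x_i}+6\xi_i\ln\frac{\bar f}{f}\right].
\end{equation}
The equality of the two values of $W$ reads $\sum_i(x_i-X_i)+6(f-\bar f)=6\ln(f/\bar f)$. It follows that
\begin{equation}\label{Epos}
\bar uE=\sum_id(X_i,x_i)+6\,d(\bar f,f),
\end{equation}
where $d(a,z)=a\ln(a/z)-a+z$ lies between $0$ and $(a-z)^2/z$.

We first check that $E$ measures the distance from $p$ to $\bar p$ uniformly in $W$. If $E$ is small, (\ref{Epos}) forces $x/\bar u$, and hence $p$, to be close to $\bar p$. For the converse, write
\begin{equation}\label{Wp}
8W=u\Big[\sum_ip_i+6\,\frac{u-\ln f}{u}\Big].
\end{equation}
The last fraction increases with $u$. So $u/\bar u$ lies between $1$ and $\sum_i\bar p_i/\sum_ip_i$, and (\ref{Epos}) gives $E\to0$ uniformly as $p\to\bar p$. The same estimate bounds the initial value of $E$ by a constant $E_0$ which is independent of $W_0$.

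Next, (\ref{flow}) is equivalent to
\begin{equation}\label{mirror}
(\ln x_i+6\xi_i\ln f)'=8(\xi_i-k_i),
\end{equation}
while $W'=-1$ gives $\bar u'\,(\sum_i\bar p_i+6\bar u/\bar f)=-8$. Therefore
\begin{equation}
E'=-\frac{8}{\bar u}-8+8\sum_i\bar p_ik_i=-\frac{8f}{u}D+\frac8u-\frac{8}{\bar u},
\end{equation}
where
\begin{equation}
D=\frac{(p-\bar p)^T\Lambda p}{p^T\Lambda p}\geq\frac{(p-\bar p)^T\Lambda(p-\bar p)}{p^T\Lambda p}.
\end{equation}
The inequality uses $(p-\bar p)^T\Lambda\bar p\geq0$, which follows from (\ref{KKT}) at $s=0$.

By compactness, for each $\eta>0$ there is a $D_\eta>0$ such that $E\geq\eta$ implies $D\geq D_\eta$. Then $E'\leq-4D_\eta$ whenever $E\geq\eta$ and $u\geq2/D_\eta$. Eq.~(\ref{Wp}) gives $8W\leq u(6+1/\xi_{\min})$, so the second condition holds for $W\geq W_1\equiv(6+1/\xi_{\min})/(4D_\eta)$. In this range, $E$ reaches $\eta$ within $N_1=E_0/(4D_\eta)$ e-folds and cannot exceed it again. Taking $\eta$ small proves the claim.

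\section{Decay of the isocurvature mode}
\label{app:iso}

In the coordinates $x_i$, the metric is $\mathcal G=K/(4f)$, with $K_{ij}=\delta_{ij}/x_i+6\xi_i\xi_j/f$. Write $\|v\|^2=v^TKv$ and $Q=x^T\Lambda x$. The linearisation of (\ref{mirror}) is $(Kv)'=-8\,\delta k$, so
\begin{equation}\label{norm}
(\|v\|^2)'=-16\,v^T\delta k+\sum_i\frac{v_i^2x_i'}{x_i^2}+\frac{6(\xi^Tv)^2f'}{f^2}.
\end{equation}
The vector $x'$ itself solves the linearised equation. By subtracting a multiple of it, we can arrange that $v=v_\perp$ at any chosen instant. Since $\|v_\perp\|\leq\|v\|$ at all times, the two norms have the same derivative at that instant. There, $\delta U=0$ gives $\xi^Tv/f=v^T\Lambda x/Q$, and hence
\begin{equation}\label{vdk}
v^T\delta k=\frac{f}{Q^2}\left[Q\,v^T\Lambda v-(v^T\Lambda x)^2\right]\geq0 .
\end{equation}
If every $x_i'\leq0$, we conclude that
\begin{equation}\label{rate}
(\ln\|v_\perp\|)'\leq-8\Gamma,\qquad\Gamma\equiv\frac{v^T\delta k}{\|v\|^2}.
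\end{equation}
Furthermore, $W/2\leq P/f\leq W$, by (\ref{P}) and the inequality $u^2/f\leq2(u-\ln f)$. The definition (\ref{delta}) then gives
\begin{equation}\label{deltagen}
\delta\leq\sqrt{\frac{2W_e}{W_*}}\;\sup\frac{\|v_\perp\|_e}{\|v_\perp\|_*}.
\end{equation}
Up to this point the number of fields is arbitrary.

We now specialise to the wedge (\ref{wedge}). Perturbations normal to the plane leave $V$, $f$ and $W$ unchanged at first order, and decouple. In the wedge, $\xi_Sk_i\leq k_S\xi_i$ for both fields, so (\ref{rho}) gives $\rho\,\xi_S<8k_S$. Thus $x_S'<0$, and $x_h'<0$ follows from $q'\leq0$. It remains to bound $\Gamma$.

Set $F_i=k_ix_i$ and $e_i=F_i-\xi_ix_i$, so that $F_S+F_h=f$ and $e_S+e_h=1$. The transverse direction is $(v_S,v_h)=(x_Se_h,-x_he_S)$. For this vector, (\ref{vdk}) equals $F_SF_h/f$, and
\begin{equation}
\|v\|^2=x_Se_h^2+x_he_S^2+6Z^2/f,
\end{equation}
where $Z=x_Sx_h(\xi_hk_S-\xi_Sk_h)$. Substituting the identities $fe_S=F_S+Z$ and $fe_h=F_h-Z$, we obtain
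\begin{equation}
f^2\|v\|^2=x_SF_h^2+x_hF_S^2-2ZC+Z^2(6+1/s),
\end{equation}
with $C=x_Sx_h(k_h-k_S)$. The wedge conditions are equivalent to $0\leq Z\leq sC$. For $W\geq3/4$ we have $s\leq1/6$, so the last two terms have a non-positive sum. Since $k_h\geq k_S$, it follows that
\begin{equation}
\Gamma\geq\frac{f}{F_h/k_S+F_S/k_h}\geq k_S .
\end{equation}
Finally, $f'\leq0$ implies $\rho\geq8$, so (\ref{flow}) gives $8k_S\geq8\xi_S-(\ln x_S)'$. Integrating (\ref{rate}) and inserting the result in (\ref{deltagen}) proves (\ref{deltabound}).

\section{Estimates for the CMB observables}
\label{app:est}

\subsection{The single-field tilt}

Let $\tau=s\varphi^2=1-6us$, which lies in $(0,1]$. Then $16sP=u+\tau$, and (\ref{main}) gives $1-n_s^{(1)}=A/P$, with
\begin{equation}
A=1+f-\frac{f\tau}{2(u+\tau)}\geq f+\frac12 .
\end{equation}
At fixed $W$, Eqs.~(\ref{P}) and (\ref{s}) give $\partial_f\ln P=1/(u+\tau)$ and $fu\,\partial_f\tau=-(1-\tau)(u+\tau)$. Therefore
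\begin{equation}
(u+\tau)\,\partial_fA=u+\tau+\frac{(1-\tau)(u+2\tau)}{2(u+\tau)}\leq f<A ,
\end{equation}
and $A/P$ decreases with $f$. As $f\to f_\infty$, we have $\tau\to0$ and $P\to3u^2/8$, which yields (\ref{nsbound}).

\subsection{The light-singlet trajectories}

We follow each row of Table~\ref{tab:fit} from horizon exit down to $x=16$, and write $w=cx^2$.

\emph{Inflation is not interrupted.} Initially $y>w$. This persists, because $y'=0$ and $w'<0$ on the curve $y=w$. Hence $y$ decreases, and $fw\leq w+y^2$. From (\ref{xy}),
\begin{equation}
\begin{split}
\epsilon&=\frac{8}{xf}\left(\frac{fw}{w+y^2}\right)^2+\frac43\left(\frac{y-w}{w+y^2}\right)^2\\
&\leq\frac{8}{x(1+w)}+\frac{1}{3\,(w+\sqrt{w^2+w})^2},
\end{split}
\end{equation}
where we maximised the second term over $y$. The bound is a decreasing function of $x$. It equals $0.06$ at $x=50$ and $0.89$ at $x=16$.

\emph{At least 54 e-folds elapse.} Initially $y<10w$. Since $y\leq53.4$, the curve $y=10w$ could only be reached at $x<74$. On that part of the curve, $\rd\ln y/\rd\ln x=150/x>2$, so $y/w$ is decreasing in time. Thus $y\leq10w$ throughout. At $x=16$ this gives $y\leq2.56$ and $W<3$.

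\emph{The adiabatic limit is reached.} The separation of neighbouring trajectories at equal $x$ is $\Delta=\delta y-(\rd y/\rd x)\,\delta x$. By (\ref{sol}), it is proportional to $e^{-1/(6cx)}$, so it shrinks by a factor of at least $e^{9.37}$. At horizon exit, all three rows satisfy
\begin{equation}
|\Delta_*|\leq\left[\frac23f^2+4xf\Big(\frac{\rd y}{\rd x}\Big)^2\right]^{1/2}|v_*|\leq56\,|v_*| ,
\end{equation}
as well as $\sqrt{P_*}\geq37.5$. At $x=16$, we have $|v_\perp|\leq\sqrt{3/2}\,|\Delta|/f$ and $\sqrt P\leq1.18f$. Inserting these in (\ref{delta}) gives $\delta<2\times10^{-4}$.

\end{document}
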